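\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\CCS}{CCS}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\todd}{Todd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\str}{str}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbb}{\mathbb{B}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\theoremstyle{definition}
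\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{thmx}{Theorem}
\newtheorem{propx}{Proposition}
\renewcommand{\thethmx}{\Alph{thmx}}
\renewcommand{\thepropx}{\Alph{propx}}
\numberwithin{equation}{section}

\begin{document}
\title{Parallel transport and $\Z/k\Z$ $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 19K56, 19L10; Secondary 19L50, 58J20}
\keywords{Riemann--Roch--Grothendieck formula, eta form, parallel transport, $\Z/k\Z$ $K$-theory}

\begin{abstract}
For a family of closed spin$^c$ manifolds of even dimension, Ho constructs an analytic index of cocycles in odd $\Z/k\Z$ $K$-theory and computes its Cheeger--Chern--Simons form by a Riemann--Roch--Grothendieck-type formula. We give a short proof of this formula, with no assumption on the kernels of the Dirac operators. The index is parallel transport in a kernel bundle over a cylinder, and the formula is the local family index theorem integrated along the cylinder. We also show that the index induces a group homomorphism, which was left open, and that the eta forms in the formula must in general be defined with the usual cutoff at small time.
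\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}

Fix an integer $k\geq 1$. In the descriptions of Atiyah--Patodi--Singer \cite[\S5]{APS75} and Karoubi \cite[Chapter II]{K08}, a class in $K^{-1}(X;\Z/k\Z)$ is given by two vector bundles and an isomorphism between their $k$-fold sums. Ho \cite{H24} works with a geometric version. A \emph{$k$-cocycle} $(\EE,\FF,\alpha)$ consists of two Hermitian bundles with unitary connections and an isometric isomorphism $\alpha:kE\to kF$. Its Cheeger--Chern--Simons form is
$$\CCS_k(\EE,\FF,\alpha)=\frac1k\CS\big(k\nabla^E,\alpha^*(k\nabla^F)\big).$$

Consider a submersion $\pi:X\to B$ of closed manifolds whose fibers are even dimensional, oriented and spin$^c$, and fix a Riemannian and differential spin$^c$ structure $\bpi$ on it. The kernels of the Dirac operators twisted by $\EE$ need not form a bundle. Following Atiyah--Singer \cite{AS71}, one makes the positive parts of these operators surjective by adding a map $s_E$ defined on a finite rank bundle $\HH_E$ over $B$. This produces a kernel bundle and a Bismut--Cheeger eta form $\wt\eta(\EE,\bpi,\HH_E,s_E)$. From such data for $\EE$ and $\FF$, and some further choices, Ho builds a $\Z_2$-graded $k$-cocycle $\ind^a_k(\EE,\FF,\alpha)$ over $B$. Our purpose is to give a simpler proof of the main theorem of \cite{H24}, which is the following Riemann--Roch--Grothendieck (RRG) type formula (Theorem \ref{thm:rrg}).

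\begin{thmx}\label{thm:A}
Every $k$-cocycle $(\EE,\FF,\alpha)$ over $X$ satisfies
\begin{displaymath}
\begin{split}
\CCS_k\big(\ind^a_k(\EE,\FF,\alpha)\big)&=\int_{X/B}\todd(\nabla^{T^VX})\wedge\CCS_k(\EE,\FF,\alpha)\\
&\qquad+\wt\eta(\EE,\bpi,\HH_E,s_E)-\wt\eta(\FF,\bpi,\HH_F,s_F)
\end{split}
\end{displaymath}
in $\Omega^{\mathrm{odd}}(B)/\im(d)$, for all $(\HH_E,s_E)$ and $(\HH_F,s_F)$ and all further choices made in forming the index.
\end{thmx}

The proof covers every index cocycle constructed in \cite{H24}, and it does not require $\HH_E$ and $\HH_F$ to be trivial.

One convention needs comment. As in \cite{MP97,Be07,FL10}, we define $\wt\eta$ with the finite rank perturbation switched off near time zero. This cutoff is absent from \cite[(3.7)]{H24}, where the local family index theorem (FIT) for the resulting form is taken as known. Whenever that local FIT holds, our proof applies without change to the form with no cutoff. The two forms agree modulo exact forms if $\dim B\leq4$ or the horizontal distribution is integrable. In general, however, Theorem \ref{thm:A} is false without the cutoff. These three assertions are justified in Remark \ref{rem:cutoff}.

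The same construction settles the question raised in \cite[Remark 6.2]{H24} (Proposition \ref{prop:hom}). This is not used in the proof of Theorem \ref{thm:A}.

\begin{propx}\label{prop:A}
The class of $\ind^a_k(\EE,\FF,\alpha)$ is independent of the choices, and $\ind^a_k$ induces a homomorphism $K^{-1}(X;\Z/k\Z)\to K^{-1}(B;\Z/k\Z)$.
\end{propx}

In \cite[\S6.3]{H24}, Theorem \ref{thm:A} is applied to refine Lott's RRG theorem in $\R/\Z$ $K$-theory \cite{L94}. We do not revisit that application.

\subsection{Method of proof}

The proof in \cite{H24} first compares $\wt\eta$ with a second kind of eta form, due to Freed--Lott \cite{FL10}. It then derives two variational formulas, one for a change of $(\HH,s)$ and one for a change of geometry. Each uses an auxiliary superconnection on an enlarged bundle over $B\times[0,1]$, whose boundary values have to be identified. Finally the formulas are combined, and trivial bundles are added until the result is a $k$-cocycle.

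We replace this by two observations. The first is that if $\DD_{u,+}$ is a path of Dirac operators, $\sigma_0$ and $\sigma_1$ make its two ends surjective, and $r$ makes the whole path surjective, then
\begin{equation}\label{eq:idea}
\DD_{u,+}+\big((1-u)\sigma_0,\ u(1-u)r,\ u\sigma_1\big)
\end{equation}
is surjective for all $u\in[0,1]$. The kernels form one bundle over the cylinder. In our situation both of its ends are already $k$-fold sums, so its parallel transport is a $k$-cocycle.

The second is that the connection of this kernel bundle need not be modified. The integral of its Chern character form over $[0,1]$ is the Chern--Simons form of its parallel transport. Hence the three terms of the local FIT over the cylinder integrate to the three parts of Theorem \ref{thm:A}. The only analytic inputs are the existence of $r$ and the local FIT, both of which are also background results in \cite{H24}.

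The tools are not new. Variational formulas for eta forms go back to Bismut--Cheeger \cite{BC89}; for a proof on the cylinder when the kernels form a bundle, see Liu \cite[Theorem 1.7]{Liu17}. Linear interpolation between two stabilizing maps for a fixed operator is classical and is used in \cite[Proposition 5.1]{H24}. The middle entry of (\ref{eq:idea}) is what lets the operator move too. Apart from \cite{H23,H24}, the closest work is that of Berthomieu \cite{Be06,Be07} on the fiberwise de Rham operator. There, stabilized kernel bundles are compared by parallel transport, and the functoriality of an eta form yields an RRG theorem in the relative $K$-theory of flat bundles.

\subsection{Outline}

Sections \ref{s:prelim} and \ref{s:local} set up notation and state the results we quote. Section \ref{s:path} contains the computation on the cylinder. In Section \ref{s:main} we construct the index and prove Theorem \ref{thm:A}. Proposition \ref{prop:A} and the remark on the cutoff come last.

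\section{Preliminaries}\label{s:prelim}

\subsection{Background material}

Let $I=[0,1]$, with coordinate $u$. The symbol $\equiv$ denotes equality modulo exact forms. Write a form on a cylinder $M\times I$ as $\omega=\omega_u+du\wedge\omega'_u$, and put $J\omega=\int_0^1\omega'_u\,du$. The coefficient of $du$ in $d\omega$ is $\partial_u\omega_u-d\omega'_u$, so
\begin{equation}\label{eq:stokes}
J\,d\omega\equiv\omega_1-\omega_0.
\end{equation}

We use the terminology of \cite{H24}. A \emph{geometric bundle} $\VV=(V,g^V,\nabla^V)$ is a Hermitian bundle with a unitary connection. A \emph{morphism} is an isometric isomorphism, required to be even if the bundles are $\Z_2$-graded. We call it \emph{parallel} if it preserves the connections. The $\Z_2$-graded bundle whose two parts both equal $\VV$ is denoted by $\wh\VV$, and the trivial geometric bundle of rank $N$ by $\CC^N$.

\subsection{Chern--Simons form}

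Let $\phi$ multiply forms of degrees $2j-1$ and $2j$ by $(2\pi i)^{-j}$. For a connection or superconnection $\nabla$, put $\ch(\nabla)=\phi\str e^{-\nabla^2}$. For connections $\nabla_0,\nabla_1$ on $V\to M$, put
$$\CS(\nabla_0,\nabla_1)=J\ch(\nabla),$$
where $\nabla$ is any connection on $V\times I\to M\times I$ that restricts to $\nabla_0$ and $\nabla_1$ at the ends. Modulo exact forms, this is independent of $\nabla$, is invariant under bundle isomorphisms, and satisfies $\CS(\nabla_0,\nabla_2)\equiv\CS(\nabla_0,\nabla_1)+\CS(\nabla_1,\nabla_2)$; see \cite[\S B.5]{MM07}. For a morphism $h:\VV\to\WW$, write
$$\CS(h)=\CS(\nabla^V,h^*\nabla^W).$$
Thus $\CS(h)$ is additive under composition and vanishes when $h$ is parallel.

Let $\VV$ be a geometric bundle over $M\times I$ with ends $\VV_0$ and $\VV_1$. Parallel transport along the segments $\{x\}\times I$ is a morphism $P:\VV_0\to\VV_1$, and
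\begin{equation}\label{eq:transport}
\CS(P)\equiv J\ch(\nabla^V).
\end{equation}
Indeed, parallel transport identifies $V$ with $V_0\times I$, and it turns $\nabla^V$ into a connection whose ends are $\nabla^{V_0}$ and $P^*\nabla^{V_1}$.

\section{Local index theory for stabilized Dirac operators}\label{s:local}

\subsection{The geometric data}

The structure $\bpi$ consists of a horizontal distribution, a metric on the vertical tangent bundle $T^VX$, and a metric and unitary connection on the line bundle $\lambda$ of the spin$^c$ structure \cite{FL10}. It determines a connection $\nabla^{T^VX}$ and the even form
$$\todd(\nabla^{T^VX})=\wh A(\nabla^{T^VX})\wedge e^{\frac12c_1(\nabla^\lambda)}.$$
Let $T$ be the curvature of the horizontal distribution, and let $c(T)$ be Clifford multiplication by $T$. Our sign convention for fiber integration is $\int_{X/B}\pi^*a\wedge b=a\wedge\int_{X/B}b$.

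For a geometric bundle $\EE$ over $X$, let $\pi_*E\to B$ be the $\Z_2$-graded bundle of smooth $E$-valued spinors along the fibers. It carries the $L^2$ metric, the standard unitary connection $\nabla^{\pi_*E}$ (which includes the mean curvature term), and the family $\DD$ of twisted spin$^c$ Dirac operators \cite[Chapters 9 and 10]{BGV}.

\subsection{The local family index theorem}\label{s:fit}

A \emph{stabilized bundle} is a triple $\cS=(\EE,\HH,s)$. Here $\EE$ and $\HH$ are geometric bundles over $X$ and $B$, and $s:H\to(\pi_*E)^-$ is a smooth bundle map for which
$$\DD_++s:(\pi_*E)^+\oplus H\to(\pi_*E)^-$$
is surjective. In \cite{H24} this condition is called the AS property.

Over a compact base, every $\EE$ admits such an $s$ with $\HH=\CC^N$ for some $N$ \cite[Proposition 2.2]{AS71}. One $s$ can be chosen to work for a whole compact family of unitary connections on $E$. Indeed, surjectivity is an open condition on elliptic operators, so finitely many maps suffice, and we take their sum on the direct sum of their domains.

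Let $\Delta$ be the odd operator $s+s^*$ on $\pi_*E\oplus\wh H$, where $s$ acts on the even copy of $H$. The kernel of $\DD+\Delta$ is the $\Z_2$-graded vector bundle
$$K^+=\ker(\DD_++s),\qquad K^-=H.$$
With the induced metric and the orthogonal projection of $\nabla^{\pi_*E}\oplus\nabla^{\wh H}$, it is the \emph{geometric kernel bundle} $\KK(\cS)$.

Fix a smooth function $\chi:(0,\infty)\to I$ that is $0$ near $0$ and $1$ on $[1,\infty)$. Put
\begin{gather}
\bbb_t=\sqrt t\,\big(\DD+\chi(t)\Delta\big)+\big(\nabla^{\pi_*E}\oplus\nabla^{\wh H}\big)-\frac{c(T)}{4\sqrt t},\label{eq:super}\\
\gamma_t=\phi\str\Big(\frac{d\bbb_t}{dt}\,e^{-\bbb_t^2}\Big),\qquad
\wt\eta(\cS)=\wt\eta(\EE,\bpi,\HH,s)=\int_0^\infty\gamma_t\,dt,\label{eq:eta}
\end{gather}
where $\DD$ and $c(T)$ act by zero on $\wh H$. One has $\partial_t\ch(\bbb_t)=-d\gamma_t$. We quote the following, which hold in every $C^\ell$ norm on compact subsets of the base.
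\begin{itemize}
\item As $t\to0$, $\ch(\bbb_t)\to\int_{X/B}\todd(\nabla^{T^VX})\wedge\ch(\nabla^E)$ and $\gamma_t=O(t^{-1/2})$. This is Bismut's theorem \cite{B86}, \cite[Theorems 10.23 and 10.32]{BGV}. It applies because, for small $t$, $\bbb_t$ is the direct sum of the Bismut superconnection and $\nabla^{\wh H}$.
\item As $t\to\infty$, $\ch(\bbb_t)\to\ch(\nabla^{K(\cS)})$ and $\gamma_t=O(t^{-3/2})$. This is the Berline--Vergne theorem for a smoothing perturbation whose kernel has constant rank \cite[Theorems 9.23 and 9.26, and the end of \S9.3]{BGV}.
\end{itemize}
Together they give the local FIT
\begin{equation}\label{eq:fit}
d\wt\eta(\cS)=\int_{X/B}\todd(\nabla^{T^VX})\wedge\ch(\nabla^E)-\ch(\nabla^{K(\cS)}).
\end{equation}
It also holds over $B\times I$, since smooth data there extend slightly past the ends and surjectivity persists.

An \emph{isomorphism} of stabilized bundles is a pair of parallel morphisms $\EE\to\EE'$ and $\HH\to\HH'$ intertwining $s$ and $s'$. Every term of (\ref{eq:super}) is compatible with isomorphisms, with direct sums, and with restriction to a submanifold of the base. Hence so are $\KK$, with its connection, and $\wt\eta$. For a geometric bundle $\VV$ over $B$, write $\cS\oplus\VV=(\EE,\HH\oplus\VV,(s,0))$. This adds to $\bbb_t$ the summand $\nabla^{\wh V}$, which does not depend on $t$. Therefore
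\begin{equation}\label{eq:add}
\KK\big(k(\cS\oplus\VV)\big)=k\big(\KK(\cS)\oplus\wh\VV\big),\qquad
\wt\eta\big(k(\cS\oplus\VV)\big)=k\,\wt\eta(\cS).
\end{equation}

\section{Geometric kernel bundles and the eta form along a path}\label{s:path}

A \emph{path} is a family of stabilized bundles
$$\cS_u=\big((E,g^E,\nabla_u),\GG,s_u\big),\qquad u\in I,$$
in which $(E,g^E)$ and $\GG$ are fixed and $(\nabla_u,s_u)$ is continuous and piecewise smooth in $u$.

A smooth path defines a single stabilized bundle $\wt\cS$ for the submersion $X\times I\to B\times I$. To obtain it, pull back $\bpi$, $(E,g^E)$ and $\GG$, and use the connection $\wt\nabla=du\,\partial_u+\nabla_u$ and the map given by $s_u$ over $B\times\{u\}$. The restriction of $\wt\cS$ to $B\times\{u\}$ is $\cS_u$. So parallel transport in $\KK(\wt\cS)$ is a morphism
$$P:\KK(\cS_0)\to\KK(\cS_1),$$
which we call the \emph{transport} of the path. For a piecewise smooth path we compose the transports of the pieces. The reversed path has transport $P^{-1}$, and the path $\cS_u\oplus\VV$ has transport $P\oplus\id_{\wh\VV}$.

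\begin{prop}\label{prop:path}
The transport of any path satisfies
$$\CS(P)\equiv\int_{X/B}\todd(\nabla^{T^VX})\wedge\CS(\nabla_0,\nabla_1)+\wt\eta(\cS_0)-\wt\eta(\cS_1).$$
\end{prop}

\begin{proof}
Both sides are additive under concatenation, so we may assume that the path is smooth. Apply $J$ to the local FIT (\ref{eq:fit}) for $\wt\cS$. By (\ref{eq:stokes}), the left side becomes $\wt\eta(\cS_1)-\wt\eta(\cS_0)$. The Todd form on $X\times I$ is even and is pulled back from $X$, and $J$ commutes with fiber integration. So the first term on the right becomes
$$\int_{X/B}\todd(\nabla^{T^VX})\wedge J\ch(\wt\nabla)\equiv\int_{X/B}\todd(\nabla^{T^VX})\wedge\CS(\nabla_0,\nabla_1).$$
By (\ref{eq:transport}), the second term on the right becomes $-\CS(P)$.
\end{proof}

\section{The analytic index and its RRG-type formula}\label{s:main}

\subsection{The analytic index}

Fix a $k$-cocycle $(\EE,\FF,\alpha)$ over $X$ and stabilized bundles $\cS_E=(\EE,\HH_E,s_E)$ and $\cS_F=(\FF,\HH_F,s_F)$.

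\begin{defi}\label{def:index}
An \emph{$\alpha$-path} is a path $(\cS_u)$ on the Hermitian bundle $kE$, together with geometric bundles $\VV_E,\VV_F$ over $B$ and isomorphisms
\begin{equation}\label{eq:ends}
k(\cS_E\oplus\VV_E)\to\cS_0,\qquad\cS_1\to k(\cS_F\oplus\VV_F)
\end{equation}
that act on $kE$ by $\id$ and by $\alpha$, respectively. Through (\ref{eq:ends}) and (\ref{eq:add}), its transport becomes a morphism
$$\wt h:k\big(\KK(\cS_E)\oplus\wh\VV_E\big)\to k\big(\KK(\cS_F)\oplus\wh\VV_F\big).$$
The \emph{analytic index} defined by the $\alpha$-path is the $\Z_2$-graded $k$-cocycle
$$\ind^a_k(\EE,\FF,\alpha)=\big(\KK(\cS_E)\oplus\wh\VV_E,\ \KK(\cS_F)\oplus\wh\VV_F,\ \wt h\big).$$
\end{defi}

Put $\sigma_0=ks_E$ and $\sigma_1=\alpha^{-1}\circ ks_F$, where $ks$ denotes the $k$-fold direct sum of $s$. These map $kH_E$ and $kH_F$ to $(\pi_*kE)^-$.

\begin{lemma}\label{lem:exist}
An $\alpha$-path exists.
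\end{lemma}

\begin{proof}
Let $\DD_u$ be the family of Dirac operators defined by the unitary connection $\nabla_u=(1-u)\,k\nabla^E+u\,\alpha^*(k\nabla^F)$ on $kE$. By \S\ref{s:fit}, there is a map $r$ from a trivial bundle to $(\pi_*kE)^-$ with $\DD_{u,+}+r$ surjective for all $u$. Extending $r$ by zero, we may take its domain to be $k\CC^N$. Put
$$\GG=k\HH_E\oplus k\CC^N\oplus k\HH_F,\qquad s_u=\big((1-u)\sigma_0,\ u(1-u)r,\ u\sigma_1\big).$$
Then $\DD_{u,+}+s_u$ is surjective: at $u=0$ because of $\sigma_0$, at $u=1$ because of $\sigma_1$, and in between because of $r$. Since $s_0=(\sigma_0,0,0)$ and $s_1=(0,0,\sigma_1)$, reordering the summands gives (\ref{eq:ends}) with $\VV_E=\CC^N\oplus\HH_F$ and $\VV_F=\HH_E\oplus\CC^N$.
\end{proof}

\begin{remark}\label{rem:Ho}
Every cocycle \cite[(6.17)]{H24} is an instance of Definition \ref{def:index}, as one sees by unwinding its definition. There $\HH_E$ and $\HH_F$ are trivial. One takes a path $\nabla_u$ from $k\nabla^E$ to $\alpha^*(k\nabla^F)$ and chooses maps $r_u:\C^N\to(\pi_*kE)^-$ with $\DD_{u,+}+r_u$ surjective. On $k\HH_E\oplus\CC^N\oplus k\HH_F$, consider the three consecutive paths
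$$\big(\nabla_0;\ (1-u)\sigma_0,\,ur_0,\,0\big),\qquad
\big(\nabla_u;\ 0,\,r_u,\,0\big),\qquad
\big(\nabla_1;\ 0,\,(1-u)r_1,\,u\sigma_1\big).$$
By definition, their transports are the morphisms (5.41), (5.27) and the inverse of (5.43) in \cite{H24}, each extended by the identity on the unused summand. Ho composes these three morphisms, identifies the ends using $\id$ and $\alpha$, and adds the identity of $\wh\CC^{(k-1)\ell}$, where $\ell=N+k\rk H_E$. The result is the transport of the concatenated path on
$$\GG=k\HH_E\oplus\CC^N\oplus k\HH_F\oplus\CC^{(k-1)\ell}.$$
With $m=\rk H_F-\rk H_E$, the complements of $k\HH_E$ and $k\HH_F$ in $\GG$ are $k\CC^{m+\ell}$ and $k\CC^\ell$. So this is an $\alpha$-path with $\VV_E=\CC^{m+\ell}$ and $\VV_F=\CC^\ell$, as in \cite[(6.15)]{H24}. (For $m<0$, exchange $E$ and $F$ in the choice of the last summand.)
\end{remark}

\subsection{The RRG-type formula}

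By Lemma \ref{lem:exist} and Remark \ref{rem:Ho}, the next statement contains Theorem \ref{thm:A}.

\begin{thm}\label{thm:rrg}
The analytic index defined by any $\alpha$-path satisfies
$$\CCS_k\big(\ind^a_k(\EE,\FF,\alpha)\big)\equiv\int_{X/B}\todd(\nabla^{T^VX})\wedge\CCS_k(\EE,\FF,\alpha)+\wt\eta(\cS_E)-\wt\eta(\cS_F).$$
\end{thm}

\begin{proof}
The morphism $\wt h$ differs from the transport $P$ by parallel morphisms, so
$$\CS(P)\equiv\CS(\wt h)=k\CCS_k\big(\ind^a_k(\EE,\FF,\alpha)\big).$$
By (\ref{eq:ends}), $\nabla_0=k\nabla^E$ and $\nabla_1=\alpha^*(k\nabla^F)$, so $\CS(\nabla_0,\nabla_1)=k\CCS_k(\EE,\FF,\alpha)$. By (\ref{eq:ends}) and (\ref{eq:add}), $\wt\eta(\cS_0)=k\wt\eta(\cS_E)$ and $\wt\eta(\cS_1)=k\wt\eta(\cS_F)$. Substitute these into Proposition \ref{prop:path} and divide by $k$.
\end{proof}

This completes the proof of Theorem \ref{thm:A}.

\subsection{Passage to odd $\Z/k\Z$ $K$-theory}

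The group $K^{-1}(M;\Z/k\Z)$ consists of $k$-cocycles over $M$, up to isomorphism and the addition of elementary cocycles \cite[II.2.13]{K08}, \cite[\S6.1]{H24}. An isomorphism of cocycles is a pair of morphisms, not necessarily parallel, whose $k$-fold sums intertwine the two maps $\alpha$. A cocycle $(\WW,\WW,\beta)$ is elementary if $\beta$ is homotopic to the identity through morphisms. The class of a $\Z_2$-graded cocycle is the class of its even part minus that of its odd part.

The two ends of a $k$-cocycle over $M\times I$ have the same class. Indeed, parallel transport in its two bundles makes the ends isomorphic to $(\VV,\WW,h_0)$ and $(\VV,\WW,h_1)$ with $h_0$ homotopic to $h_1$, and such cocycles have equal classes \cite[II.2.15]{K08}.

\begin{prop}\label{prop:hom}
The class of $\ind^a_k(\EE,\FF,\alpha)$ does not depend on $\cS_E$, $\cS_F$ or the $\alpha$-path. It defines a homomorphism $K^{-1}(X;\Z/k\Z)\to K^{-1}(B;\Z/k\Z)$.
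\end{prop}

\begin{proof}
Let $(\nabla_u,\GG,s_u)$ and $(\nabla'_u,\GG',s'_u)$ be $\alpha$-paths, possibly for different choices of $\cS_E$ and $\cS_F$. For $v\in I$, put $\nabla_{u,v}=(1-v)\nabla_u+v\nabla'_u$. Choose one map $r$ on some $k\CC^N$ that stabilizes all of these connections. On $\GG\oplus k\CC^N\oplus\GG'$, put
$$s_{u,v}=\big((1-v)s_u,\ u(1-u)v(1-v)\,r,\ vs'_u\big).$$
Surjectivity holds inside the square because of $r$. It holds on the boundary because of $s_u$ or $s'_u$, since $\nabla_{0,v}$ and $\nabla_{1,v}$ do not depend on $v$. At $u=0$ and $u=1$ the data are identified with $k$-fold sums of stabilized bundles for $\EE$ and $\FF$, which depend smoothly on $v$. So transport in $u$ gives a $\Z_2$-graded $k$-cocycle over the cylinder $B\times I$ with coordinate $v$. Its ends are the two given indices, each plus a cocycle whose even and odd parts coincide. Thus the two indices have the same class.

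Now apply Lemma \ref{lem:exist} over the base $B\times I$. It shows that the class of the index is unchanged when $\nabla^E$, $\nabla^F$ and $\alpha$ are smoothly deformed. Any isomorphism of cocycles becomes parallel after the connections are deformed, so isomorphic cocycles have the same index class. An elementary cocycle deforms to $(\WW,\WW,\id)$, whose index class is zero, as a constant path shows. Finally, direct sums of paths show that the index is additive.
\end{proof}

\begin{remark}\label{rem:cutoff}
Let $\wt\eta'$ be defined by (\ref{eq:eta}) with $\chi$ replaced by the constant $1$, that is, by the superconnection displayed in \cite[(3.7)]{H24}.

(1) The proof of Theorem \ref{thm:rrg} uses only the local FIT (\ref{eq:fit}) and the formal properties listed after it. The formal properties are equally true of $\wt\eta'$. So the proof applies to $\wt\eta'$ whenever (\ref{eq:fit}) holds for it over the cylinder.

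(2) If $T=0$ or $\dim B\leq4$, then $\wt\eta'\equiv\wt\eta$. To see this, let $\bbb_{t,v}$ be (\ref{eq:super}) with $\chi(t)$ replaced by $v\in I$. Apply Stokes' theorem in the $(t,v)$-plane to the Chern character form of this family. For small $\varepsilon$, it shows that the integrals over $[\varepsilon,\infty)$ defining $\wt\eta$ and $\wt\eta'$ differ, modulo exact forms, by
$$\int_0^1\phi\str\big(\sqrt\varepsilon\,\Delta\,e^{-\bbb_{\varepsilon,v}^2}\big)\,dv.$$
Since $\Delta$ is smoothing, the asymptotic expansion of this form as $\varepsilon\to0$ comes from the power series of the exponential. Each factor $\Delta$ or $\DD$ carries $\varepsilon^{1/2}$, and each factor $c(T)$ carries $\varepsilon^{-1/2}$. Only $\Delta$ exchanges $\pi_*E$ and $\wh H$, so a term with nonzero supertrace contains $\Delta$ at least twice. If such a term does not tend to zero, it also contains $c(T)$ at least twice. Being odd, it then has degree at least five.

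(3) In general Theorem \ref{thm:A} fails for $\wt\eta'$. Let
$$X=S^5\times S^1\times S^2\longrightarrow B=\C P^2\times S^2$$
be the principal torus bundle obtained from the Hopf fibration. Give it the standard connection, the fiber metric in which the two generators $e_1,e_2$ are orthonormal, and the spin structure defined by this frame. Then $T=\Omega\otimes e_1$, where $\Omega$ is a nonzero multiple of the Fubini--Study form. Take $\EE=\FF=\CC^1$ and $\alpha=\id$. The bundle $\ker\DD$ consists of the constant spinors and has a parallel orthonormal frame $\psi_+,\psi_-$. The Bismut superconnection preserves it and its orthogonal complement.

For a nowhere vanishing function $f:B\to\C$, the map $1\mapsto f\psi_-$ on $\HH=\CC^1$ defines a stabilized bundle $\cS^f$. Its geometric kernel bundle does not depend on $f$. Suppose that Theorem \ref{thm:A} held for $\wt\eta'$ with $\cS_E=\cS^f$ and $\cS_F=\cS^1$. Applying $d$ would give $d\wt\eta'(\cS^f)=d\wt\eta'(\cS^1)$. Hence the difference of the two forms $\ch(\bbb_{t,1})$ would tend to $0$ as $t\to0$.

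The two superconnections differ only on the trivial bundle $\ker\DD\oplus\wh H$. There
$$\bbb_{t,1}=d+L,\qquad L=\sqrt t\,\Delta-\frac{c(T)}{4\sqrt t},\qquad\bbb_{t,1}^2=L^2+\sqrt t\,d\Delta.$$
We have $\str L^{2j}=0$ for $j\geq1$, and $d\Delta$ involves only $df$ and $d\bar f$. So on this bundle, each nonzero term of positive even degree in $\str e^{-\bbb_{t,1}^2}$ has exactly two factors $\sqrt t\,d\Delta$. For $f=1$ there are no such terms. In degree six, each term also has two factors $c(T)/\sqrt t$, and it tends to zero if it contains any factor $\sqrt t\,\Delta$. Since $c(T)^2=-\Omega^2$ on $\ker\DD$, the degree six part therefore tends to
$$-\frac{3}{3!\cdot16}\str\big(c(T)^2(d\Delta)^2\big)=\pm\frac1{32}\,\Omega^2\wedge df\wedge d\bar f.$$
This is not zero for $f=2+x_1+ix_2$, where $x_1,x_2$ are coordinate functions on $S^2\subset\R^3$, which is a contradiction.
\end{remark}

\end{document}
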